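\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,latexsym,hyperref,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}

\newenvironment{proofof}[1]
      {\medskip\noindent{\bf Proof of #1:}\hspace{1mm}}
      {\hfill$\Box$\medskip}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\OL}{\mathcal{O}L}
\DeclareMathOperator{\supp}{supp}

\title{\vspace{-0.7cm}Zero subsums modulo an arbitrary integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Olson constant $\OL(G)$ of a finite abelian group $G$ is the least $t$ such that any $t$ distinct elements of $G$ include a nonempty subset with sum zero. Pohoata and Zakharov proved that $\OL(\F_p^d)=(d-1+o(1))p$ when $d\ge2$ is fixed and the prime $p$ tends to infinity.

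We extend their theorem to all moduli and find the order of the second term: for fixed $d\ge 2$ and all $n$,
$$\OL(\Z_n^d)\le (d-1)n+O_d(\sqrt n).$$
If $n$ has no prime factor below a constant depending on $d$, then $\OL(\Z_n^d)$ equals $(d-1)n+\sqrt{2n}$ up to a polylogarithmic error. For a prime $p$, the second term is asymptotic to $\sqrt{2p}$ uniformly for $d\le \log p/(100\log\log p)$. We also prove a bound valid in every finite abelian group.
\end{abstract}

\section{Introduction}

Call a subset $A$ of a finite abelian group $G$ \emph{zero-sum free} if
$$\sum_{a\in B}a\ne0\qquad\text{for every nonempty }B\subset A.$$
The \emph{Olson constant} $\OL(G)$ is one more than the largest size of such a set. Erd\H{o}s and Heilbronn \cite{EH64} showed in 1964 that $\OL(\F_p)=O(\sqrt p)$. Szemer\'edi \cite{Sze70} proved $\OL(G)=O(\sqrt{|G|})$ for all $G$, and Olson \cite{Ols75} showed that a zero-sum free set has at most $3\sqrt{|G|}$ elements. The optimal leading constant $\sqrt2$ is due to Hamidoune and Z\'emor \cite{HZ96}, and Liu \cite{Liu26} recently improved their error term to
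\begin{equation}\label{liu}
\OL(G)\le\sqrt{2|G|}+13\log(|G|+1)+266.
\end{equation}
After work of Nguyen, Szemer\'edi and Vu \cite{NSV08} on large primes, Balandraud \cite{Bal12} determined $\OL(\F_p)$ for every $p$. In particular, zero-sum free subsets of $\F_p$ have fewer than $\sqrt{2p}$ elements.

This paper is mainly about $G=\Z_n^d$, where $\Z_n=\Z/n\Z$ and $n,d\ge2$. Here the standard example of a zero-sum free set is
$$\{te_1: 1\le t<\lfloor\sqrt{2n}\rfloor\}\ \cup\ \{e_i+te_1: 2\le i\le d,\ 1\le t\le n-1\},$$
which shows that
\begin{equation}\label{lower}
\OL(\Z_n^d)\ge (d-1)n+\sqrt{2n}-d.
\end{equation}
Gao, Ruzsa and Thangadurai \cite{GRT04} proved that $\OL(\F_p^2)=p-1+\OL(\F_p)$ for large primes $p$, and by \cite{BS10} it is enough that $p>6000$. They conjectured that each further dimension also adds exactly $p-1$. Ordaz, Philipp, Santos and Schmid \cite{OPSS11} disproved this, but their examples improve on \eqref{lower} by only $O(d)$. Nguyen and Vu \cite{NV12} conjectured that
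\begin{equation}\label{PZ}
\OL(\F_p^d)\le(d-1+\epsilon)p
\end{equation}
for fixed $d\ge2$, $\epsilon>0$ and large primes $p$, and proved it for $d=3$. Pohoata and Zakharov \cite{PZ20} then established \eqref{PZ} for every $d$. Their proof combines a regularity-type decomposition with the Combinatorial Nullstellensatz. It needs a prime modulus and gives no explicit error term. For general $n$ and $d$, the best bound that we know of in the literature is $\OL(\Z_n^d)\le(d+o(1))n$, a consequence of Girard's theorem on the Davenport constant \cite{Gir18}.

Our main result removes the primality assumption from \eqref{PZ} and replaces $\epsilon p$ by a term of the correct order.

\begin{theorem}\label{main}
Fix $d\ge2$. For every integer $n\ge2$,
$$\OL(\Z_n^d)\le(d-1)n+O_d(\sqrt n).$$
If $n$ has no prime factor smaller than $2^{5d^2}$, then
$$\OL(\Z_n^d)=(d-1)n+\sqrt{2n}+O_d\big((\log n)^{25d^2}\big).$$
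\end{theorem}

The proof is effective, so the dimension may grow with the modulus. For primes it gives the following.

\begin{theorem}\label{prime}
Let $p$ be a prime and $d\ge2$. For every zero-sum free set $A\subset\F_p^d$, some line through the origin contains all but at most $(d-1)p+(100d\log p)^{22(d-1)}$ elements of $A$. Consequently,
$$\left|\OL(\F_p^d)-(d-1)p-\sqrt{2p}\right|\le(100d\log p)^{22d}.$$
\end{theorem}

For large $p$ and $d\le\log p/(100\log\log p)$, the right hand side is at most $p^{0.44}$. The first part of Theorem \ref{main} is the case $G=\Z_n^d$, $k=d-1$ of a bound which holds in every finite abelian group.

\begin{theorem}\label{general}
Let $G$ be a finite abelian group whose exponent divides $n\ge2$, let $k\ge1$ be an integer, and put $\lambda=\max\{100,k+1,\lceil\log_2|G|\rceil\}$. Then
$$\OL(G)\le kn+2^{5k^3}\sqrt{\frac{|G|}{n^k}}+\lambda^{25k^2}\left(1+\frac{|G|}{n^{k+1}}\right).$$
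\end{theorem}

One would like to know that $\OL(\Z_n^d)=(d-1)n+\sqrt{2n}+O_d(1)$ for all $n$. We fall short of this in two ways: our error is a power of $\log n$, and when $n$ has small prime factors we obtain the order of the second term but not its constant.

Section 2 contains the auxiliary results, and the three theorems are deduced in Section 3. We first describe the argument. By induction on the group, it is enough to find a zero subsum in a set $B$ which has many elements outside every subgroup. The first step is to pass to a continuous problem. The characters of $G$ which are small on $B$ generate a lattice, and the elements of $B$ become generators of a zonotope in the dual space. A Fourier computation shows that $B$ has a zero subsum as soon as every translate of this zonotope contains a lattice point. This step costs only a polylogarithmic number of elements. The second step replaces the polynomial method. Using H\"ormander's $L^2$ estimate, we prove that every translate of a Minkowski average of lattice parallelepipeds contains a lattice point. By duality, it remains to find, for an arbitrary norm, a full set of independent lattice vectors whose total length is at most that of the generators. The third step does this by lattice reduction. It is the only step which uses that the elements of $B$ are distinct.

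Several ingredients are familiar. The complex-analytic argument is the usual construction of a holomorphic function from a weight with an isolated non-integrable point, as in applications of Nadel's vanishing theorem \cite{Nad90,Dem12}. Its conclusion is a continuous counterpart of the additive basis problem studied by Alon, Linial and Meshulam \cite{ALM91}. Finding an exact solution by Fourier inversion for a random subset is in the spirit of \cite{EH64} and \cite{KLP17}, and the lattice reduction is that of Korkine and Zolotarev; see \cite{LLS90}.

\section{Preliminaries}

A \emph{lattice} $M$ is a discrete subgroup of a finite-dimensional real vector space. We write $M_\R$ for its span, and $M^*$ for the lattice of linear functionals on $M_\R$ which are integral on $M$. A sublattice $M'\subset M$ is \emph{primitive} if $M/M'$ is torsion-free. If $K$ is a lattice of rank $m$ and $K_\R$ carries a norm, we put
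$$\mu(K)=\min\{\|u_1\|+\dots+\|u_m\| : u_1,\dots,u_m\in K\text{ linearly independent}\},$$
with $\mu(0)=0$. We say that a set $Z\subset K_\R$ \emph{covers} if each of its translates meets $K$. The segment from $0$ to $u$ is denoted by $[0,u]$, and sums of sets are Minkowski sums.

A \emph{character} of $G$ is a homomorphism $\xi:G\to\R/\Z$. For $x\in\R/\Z$ we write $|x|$ for the distance from $x$ to $0$, and $e(x)=e^{2\pi ix}$. Given weights $w_a$, we write $w(X)=\sum_{a\in X}w_a$. Logarithms are natural unless a base is shown.

\subsection{Lattice points in zonotopes}

\begin{lemma}\label{average}
Let $K$ be a lattice of rank $m\ge1$. For each $s$ in a finite set, let $u_{s,1},\dots,u_{s,m}\in K$ be linearly independent and let $c_s>0$, where $\sum_sc_s=1$. Then the zonotope $Z=\sum_sc_s\sum_{i=1}^m[0,u_{s,i}]$ covers.
\end{lemma}

We use H\"ormander's theorem in the following form; see \cite[Corollary 5.3]{Dem12}.

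\begin{lemma}\label{hormander}
Let $(X,\omega)$ be a Stein K\"ahler manifold of dimension $m$, and let $\varphi$ be a plurisubharmonic function on $X$ with $i\partial\bar\partial\varphi\ge\epsilon\omega$ for some $\epsilon>0$. If $\beta$ is a $\bar\partial$-closed $(m,1)$-form with $\int|\beta|^2e^{-\varphi}dV_\omega<\infty$, then $\beta=\bar\partial\gamma$ for an $(m,0)$-form $\gamma$ with $\int|\gamma|^2e^{-\varphi}dV_\omega<\infty$.
\end{lemma}

\begin{proofof}{Lemma \ref{average}}
Identify $K$ with $\Z^m$, and fix $g\in\R^m$ and $\epsilon\in(0,1)$. On $X=(\mathbb C^\times)^m$ write $z_j=e^{x_j+i\theta_j}$ and $\mathbf 1=(1,\dots,1)$. Let $\rho=\sum_j\log(1+|z_j|^2)$ and $\omega=i\partial\bar\partial\rho$, and consider
$$\varphi=(1-\epsilon)\sum_sc_s\sum_{i=1}^m\log|1-z^{u_{s,i}}|^2+\epsilon m\log|z-\mathbf 1|^2+\epsilon\rho+2\langle g,x\rangle .$$
Each term is plurisubharmonic, so $i\partial\bar\partial\varphi\ge\epsilon\omega$. Near $\mathbf 1$ we have $e^{-\varphi}\ge c|z-\mathbf 1|^{-2m}$ for some $c>0$, so $e^{-\varphi}$ is not integrable at $\mathbf 1$.

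For each $s$, the functions $1-z^{u_{s,i}}$, $1\le i\le m$, are local coordinates at $\mathbf 1$. Hence each of the functions $\prod_i|1-z^{u_{s,i}}|^{-2(1-\epsilon)}$ is integrable near $\mathbf 1$. By the AM--GM inequality, so is their geometric mean with weights $c_s$. Therefore $e^{-\varphi}$ is locally integrable on $\Omega\setminus\{\mathbf 1\}$ for some neighborhood $\Omega$ of $\mathbf 1$.

Let $\chi$ be a smooth function with compact support in $\Omega$ which equals $1$ near $\mathbf 1$. Applying Lemma \ref{hormander} to $\bar\partial\chi\wedge\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_m}{z_m}$, we get a function $v$ with
$$\bar\partial v=\bar\partial\chi,\qquad\int|v|^2e^{-\varphi}\,dx\,d\theta<\infty.$$
Since $v$ is holomorphic near $\mathbf 1$, it must vanish at $\mathbf 1$. Thus $f=\chi-v$ is holomorphic on $X$ and $f(\mathbf 1)=1$.

Let $h$ be the support function of $Z_\epsilon=g+(1-\epsilon)Z+\epsilon(m+1)[0,1]^m$. From $|1-z^u|\le2e^{\max\{0,\langle u,x\rangle\}}$ we get $\varphi\le2h(x)+O(1)$, and so $\int|f|^2e^{-2h(x)}dx\,d\theta<\infty$. Let $z^u$ be a monomial which occurs in the Laurent series of $f$. Parseval's identity in $\theta$ gives
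$$\int_{\R^m}e^{2\langle u,x\rangle-2h(x)}\,dx<\infty .$$
This forces $u\in Z_\epsilon$, as otherwise the exponent is positive on an open cone. Letting $\epsilon\to0$, we conclude that the compact set $g+Z$ meets $\Z^m$.
\end{proofof}

\begin{proposition}\label{norms}
Let $K$ be a lattice and $v_1,\dots,v_N\in K_\R$. If $\mu(K)\le\sum_a\|v_a\|$ for every norm on $K_\R$, then $\sum_a[0,v_a]$ covers.
\end{proposition}

\begin{proofof}{Proposition \ref{norms}}
Suppose not. Then a small neighborhood of the centered zonotope $\sum_a[-v_a/2,v_a/2]$ does not cover either. So this zonotope lies in the interior of a polytope $P=\{x:|f_j(x)|\le1/2\text{ for }1\le j\le J\}$ which does not cover, where the $f_j$ are linear functionals. In particular $\sum_a|f_j(v_a)|<1$ for every $j$.

Let $m$ be the rank of $K$. To each linearly independent tuple $u_1,\dots,u_m\in K$ assign the vector $\big(\sum_i|f_j(u_i)|\big)_{j}\in\R^J$. No convex combination of these vectors lies in $(-\infty,1]^J$, since otherwise $P$ would contain a translate of a zonotope as in Lemma \ref{average}. By the separation theorem, there are $\pi_j\ge0$ with sum $1$ such that $\sum_j\pi_j\sum_i|f_j(u_i)|\ge1$ for all such tuples. For small $\epsilon>0$, the norm $\|x\|=\sum_j(\pi_j+\epsilon)|f_j(x)|$ now satisfies $\sum_a\|v_a\|<1\le\mu(K)$, a contradiction.
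\end{proofof}

To estimate $\mu(K)$ we will use a reduced flag in the dual lattice. We need Banaszczyk's transference theorem \cite{Ban93}: if a Euclidean lattice of rank $m$ has no nonzero vector shorter than $1/r$, then its dual has $m$ linearly independent vectors of length at most $mr$. By John's theorem, the same holds for an arbitrary pair of dual norms with $m^{3/2}r$ in place of $mr$.

\begin{lemma}\label{flag}
Let $M$ be a lattice of rank $m$, let $K=M^*$, and fix a norm on $K_\R$. There are primitive sublattices $0=M_0\subset M_1\subset\dots\subset M_m=M$, with $M_i$ of rank $i$, and numbers $r_1,\dots,r_m>0$ with the following properties. Here $K_i$ denotes the lattice of elements of $K$ which vanish on $M_{i-1}$.
\begin{enumerate}[label=(\roman*)]
\item $\mu(K_i)\le m^3r_i$ for $1\le i\le m$.
\item $\mu(K_i)\le s2^sr_i+(s+1)\mu(K_{i+s})$ for $1\le i<i+s\le m+1$.
\item If $y_1,\dots,y_h$ is a basis of $M_h$ and $x_1,\dots,x_h\in K_\R$, then
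$$r_1\cdots r_h\,|\det(x_j(y_i))|\le h!\,\|x_1\|\cdots\|x_h\|.$$
\end{enumerate}
\end{lemma}

\begin{proofof}{Lemma \ref{flag}}
Give $M_\R$ the dual norm. Having chosen $M_{i-1}$, let $M_i/M_{i-1}$ be generated by a shortest nonzero vector of $M/M_{i-1}$ in the quotient norm, and let $1/r_i$ be its length. The lattice $K_i$ is dual to $M/M_{i-1}$, so (i) follows from the transference theorem.

A generator of $M_{i+1}/M_i$ has a lift to $M/M_{i-1}$ of length at most $1/r_{i+1}+1/(2r_i)$. This length is at least $1/r_i$, whence $r_{i+1}\le2r_i$. By duality, a generator of $K_t/K_{t+1}$ has quotient norm $r_t$. Let $\rho_t$ be the largest distance from a point in the span of $K_t$ to $K_t$. Then $\rho_t\le r_t/2+\rho_{t+1}$ and $\rho_{i+s}\le\mu(K_{i+s})$. So for $i\le t<i+s$, the set $K_t\setminus K_{t+1}$ contains a vector of length at most
$$r_t+\rho_{t+1}\le r_i+\dots+r_{i+s-1}+\mu(K_{i+s})\le2^sr_i+\mu(K_{i+s}).$$
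Adding these $s$ vectors to an optimal system in $K_{i+s}$ gives (ii).

In (iii) we may assume that $y_i$ generates $M_i/M_{i-1}$. Adding to $y_i$ a suitable real combination of $y_1,\dots,y_{i-1}$ makes its length $1/r_i$ and does not change the determinant. Now expand the determinant.
\end{proofof}

\subsection{From lattice points to subset sums}

If $M\subset\R^{B'}$ is a lattice and $a\in B'$, we write $\tilde a$ for the functional $y\mapsto y_a$ on $M_\R$. The goal of this subsection is the following continuous model for the subset sums of an arbitrary set.

\begin{proposition}\label{model}
Let $G$ be a finite abelian group with $nG=0$, and let $\lambda\ge\max\{100,\log_2|G|\}$ and $S\ge\lambda^4$ be integers. For every $B\subset G$ with $|B|>\lambda^7S$ there are a subset $B'\subset B$, weights $w_a\in[0,1]$ for $a\in B'$, and a lattice $M\subset\frac1n\Z^{B'}$ of rank at most $\lambda$ such that:
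\begin{enumerate}[label=(\roman*)]
\item $w(B')\ge|B|-\lambda^7S$;
\item for every $y\in M$ there is a character $\xi$ with $\xi(a)\equiv y_a\pmod 1$ for all $a\in B'$;
\item $w(\supp y)\ge S$ for every nonzero $y\in M$;
\item if $\sum_{a\in B'}[0,w_a\tilde a]$ covers with respect to $M^*$, then $B$ is not zero-sum free.
\end{enumerate}
\end{proposition}

We first find a small weighted subset which detects every character that is not uniformly small.

\begin{lemma}\label{reservoir}
Let $B\subset G$ and $S,\tau>0$. There are $B'\subset B$ and $t\in[0,1]^{B'}$ with
$$|B\setminus B'|+\sum_{a\in B'}t_a\le52S\tau^{-2}\log|G|$$
such that every character $\xi$ with $q_t(\xi):=\sum_{a\in B'}t_a|\xi(a)|^2\le S$ satisfies $|\xi(a)|\le\tau$ for all $a\in B'$.
\end{lemma}

\begin{proofof}{Lemma \ref{reservoir}}
Put $\gamma=\tau^2/(26S)$ and consider the convex function
$$\Phi(t)=\log\sum_\eta e^{-q_t(\eta)/S}+\gamma\sum_at_a,$$
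where $\eta$ runs over all characters. We have $\Phi(t)\ge\gamma\sum_at_a$ and $\Phi(0)=\log|G|$. Let $\nu$ be the probability measure on characters which is proportional to $e^{-q_t/S}$. Then $\partial_a\Phi=\gamma-\mathbb E_\nu|\eta(a)|^2/S$.

Start with $B'=B$, and let $t$ minimize $\Phi$ on $[0,1]^{B'}$. Suppose that $\partial_a\Phi(t)<-\gamma$ for some $a\in B'$. Then $t_a=1$. By optimality, $\partial_b\Phi(t)(t'_b-t_b)\ge0$ for every $b\in B'$ and every $t'$ in the cube. So by convexity $\Phi(t')\ge\Phi(t)+\gamma$ whenever $t'_a=0$. In other words, deleting $a$ from $B'$ raises the minimum by at least $\gamma$. We delete $a$ and repeat. The minimum stays in $[0,\log|G|]$, so the process ends after at most $\gamma^{-1}\log|G|$ deletions. At that point $\sum_at_a\le\gamma^{-1}\log|G|$, and $\mathbb E_\nu|\eta(a)|^2\le2\gamma S$ for all $a\in B'$.

Now let $q_t(\xi)\le S$. Since $q_t(\eta+\xi)+q_t(\eta-\xi)\le2q_t(\eta)+2q_t(\xi)$, for each $\eta$ we can choose $\eta'\in\{\eta+\xi,\eta-\xi\}$ with $\nu(\eta)\le e\,\nu(\eta')$. The map $\eta\mapsto\eta'$ is at most two-to-one. Averaging the inequality $|\xi(a)|^2\le2|\eta(a)|^2+2|\eta'(a)|^2$ with respect to $\nu$ gives
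$$|\xi(a)|^2\le(2+4e)\,\mathbb E_\nu|\eta(a)|^2\le26\gamma S=\tau^2,$$
as required.
\end{proofof}

\begin{proofof}{Proposition \ref{model}}
Apply Lemma \ref{reservoir} with $\tau=1/(100\lambda)$. Then $|B\setminus B'|+\sum_at_a\le\lambda^7S-1$, so $B'$ is nonempty. Fix $a_0\in B'$, put $w_{a_0}=0$, and put $w_a=1-t_a/2$ for the other $a\in B'$. This gives (i).

For a character $\xi$, let $y^\xi\in(-\frac12,\frac12]^{B'}$ be the vector of representatives of the values $\xi(a)$. Call $\xi$ \emph{major} if $q_t(\xi)\le9\lambda$. In this case $\|y^\xi\|_\infty\le\tau$. Let $M$ be generated by the vectors $y^\xi$ with $\xi$ major, so that (ii) holds. Suppose that $\lambda+1$ of these vectors are linearly independent. Then two of their $2^{\lambda+1}>|G|$ subset sums agree modulo $1$. Their difference is a nonzero integer vector with entries of size at most $(\lambda+1)\tau<1$, which is impossible. So $M$ has rank at most $\lambda$.

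Suppose that (iii) fails for $y$. Then $|\supp y|\le2S+1$. Rescale $y$ so that $\|y\|_\infty=1/4$, and write $y=\sum_ic_iy^{\xi_i}$ with at most $\lambda$ major characters $\xi_i$. The vector $y'=\sum_i\lfloor c_i\rfloor y^{\xi_i}$ represents a character $\xi$, and $\|y-y'\|_\infty\le1/100$. Hence $|\xi(a)|>\tau$ for some $a\in B'$. On the other hand, the triangle inequality gives
$$q_t(\xi)^{1/2}\le\tfrac14\sqrt{2S+1}+\lambda\sqrt{9\lambda}\le\sqrt S.$$
This contradicts Lemma \ref{reservoir} and proves (iii).

Under the assumption of (iv), there are $x_a\in[t_a/4,1-t_a/4]$ for $a\ne a_0$ such that, with $x_{a_0}=1$, we have $\sum_ax_a\tilde a\in M^*$. This means that
\begin{equation}\label{phase}
\sum_{a\in B'}x_ay^\xi_a\in\Z\qquad\text{for every major }\xi.
\end{equation}
Form a random subset of $B'$ by including each $a$ independently with probability $x_a$. This subset contains $a_0$, and its sum is zero with probability $|G|^{-1}\sum_\xi P(\xi)$, where
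$$P(\xi)=\prod_{a\in B'}\big(1-x_a+x_ae(y^\xi_a)\big).$$
Put $v(\xi)=\sum_ax_a(1-x_a)|\xi(a)|^2$. From $|1-x+xe(y)|^2=1-4x(1-x)\sin^2\pi y$ we get $|P(\xi)|\le e^{-8v(\xi)}$. So the characters with $v(\xi)\ge\lambda$ contribute less than $1$ in absolute value to the sum.

Let $v(\xi)<\lambda$. Since $x_a(1-x_a)\ge t_a/8$ for $a\ne a_0$, the character $\xi$ is major. By \eqref{phase}, $P(\xi)$ is the product of the numbers $(1-x)e(-xy)+xe((1-x)y)$ over the pairs $(x,y)=(x_a,y_a^\xi)$. Each of these has real part at least $1/2$. By the inequality $|\sin s-s|\le|s|^3/6$, its imaginary part is at most $42x(1-x)|y|^3$ in absolute value. Therefore $|\arg P(\xi)|\le84\tau v(\xi)<1$, and $P(\xi)$ has positive real part. As $P(0)=1$, the random subset has sum zero with positive probability.
\end{proofof}

\subsection{Sets with many elements outside every subgroup}

The next proposition is the main step of the proof. Its last hypothesis is the only one which asks for $jn$ elements outside a subgroup, and it concerns only indices dividing $n^j$. This is what will give the sharp constant in Theorem \ref{main}.

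\begin{proposition}\label{thick}
Let $n\ge2$ and $k\ge1$, let $G$ be a finite abelian group with $nG=0$, and let $\lambda\ge\max\{100,k+1,\log_2|G|\}$ be an integer. Let
$$Q\ge\min\{32^k,\lambda^5\}^k,\qquad V\ge\max\{2,|G|/n^{k+1}\},\qquad F\ge\lambda^{20k}V.$$
Suppose that a set $B\subset G$ satisfies the following for all subgroups $H$ and all $1\le j\le k$:
\begin{enumerate}[label=(\alph*)]
\item $|B|\ge kn+F$;
\item $|B\setminus H|\ge F$ if $H\ne G$;
\item $|B\setminus H|\ge(j-\frac12)n+F$ if $[G:H]\ge Vn^{j-1}$;
\item $|B\setminus H|\ge jn+F$ if $[G:H]$ divides $n^j$ and $[G:H]\ge n^j/Q$.
\end{enumerate}
Then $B$ is not zero-sum free.
\end{proposition}

\begin{proofof}{Proposition \ref{thick}}
We may assume that $Q=\min\{32^k,\lambda^5\}^k$. Apply Proposition \ref{model} with $S=\lambda^{12k}$, let $m\le\lambda$ be the rank of $M$, and put $K=M^*$. Note that $n\tilde a\in K$ for all $a\in B'$. By Propositions \ref{norms} and \ref{model}(iv), it suffices to prove that
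\begin{equation}\label{goal}
\mu(K)\le\sum_{a\in B'}w_a\|\tilde a\|
\end{equation}
for every norm on $K_\R$. We may assume that $m\ge1$. Fix a norm, and take $M_i$, $K_i$ and $r_i$ from Lemma \ref{flag}.

We begin by restating the hypotheses in terms of $M$. Since $F-\lambda^7S\ge SV$, condition (b) shows that $B'$ generates $G$. So each $y\in M$ determines a unique character. For a sublattice $M'\subset M$, let $N(M')$ be the number of characters determined by its elements, and let $\supp M'$ be the union of the supports of its elements. If $M'$ has rank $j$, then $N(M')$ divides $n^j$. If moreover $M'$ is a primitive sublattice of $M_h$, then
\begin{equation}\label{index}
N(M')\ge N(M_h)/n^{h-j},
\end{equation}
because $M_h/M'$ has $h-j$ generators. The common kernel $H$ of the characters determined by $M'$ has index $N(M')$, and $B'\setminus H\subset\supp M'$. Hence $w(\supp M')\ge|B\setminus H|-\lambda^7S$. For $M'\ne0$ and $1\le j\le k$, we obtain
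\begin{equation}\label{support}
w(\supp M')\ge
\begin{cases}
S&\text{always},\\
SV&\text{if }N(M')>1,\\
(j-\frac12)n+SV&\text{if }N(M')\ge Vn^{j-1},\\
jn+SV&\text{if $M'$ has rank $j$ and }N(M')\ge n^j/Q.
\end{cases}
\end{equation}
Also, $W:=w(B')\ge kn+SV$ by (a).

For $0<t\le W$, let $\alpha(t)$ be the largest $s$ such that $w(\{a:\|\tilde a\|\ge s\})\ge t$. The function $\alpha$ is non-increasing, and $\int_0^W\alpha$ is the right hand side of \eqref{goal}. Every set of weight at least $t$ contains an element $a$ with $\|\tilde a\|\le\alpha(t)$. For $1\le i\le k+1$ put
$$T_i=\int_0^W\alpha(t)\,dt-n\sum_{j=1}^{i-1}\alpha(jn+SV).$$
The term $n\alpha(jn+SV)$ is at most the integral of $\alpha$ over $[(j-1)n+SV,\,jn+SV]$. It follows that $T_1\ge\dots\ge T_{k+1}$ and
\begin{equation}\label{budget}
T_i\ge t\alpha(t)\quad(0<t\le SV),\qquad T_i\ge\frac n2\,\alpha\big((i-\tfrac12)n+SV\big)\quad(i\le k).
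\end{equation}
By the first line of \eqref{support}, $\alpha(S)>0$, so all $T_i$ are positive.

\begin{claim}\label{greedy}
Let $h\le m$. Suppose that for $1\le i\le h$, every primitive sublattice of $M_h$ of rank $i$ has support of weight at least $t_i>0$. Then there are $b_1,\dots,b_h\in B'$ with $\|\tilde b_i\|\le\alpha(t_i)$ such that the restrictions of $\tilde b_1,\dots,\tilde b_h$ to $M_h$ are linearly independent.
\end{claim}

\begin{proofof}{Claim \ref{greedy}}
Choose $b_h,b_{h-1},\dots,b_1$ in this order. The vectors of $M_h$ which vanish at $b_{i+1},\dots,b_h$ form a primitive sublattice of rank $i$. Take $b_i$ in its support with $\|\tilde b_i\|\le\alpha(t_i)$.
\end{proofof}

\begin{claim}\label{det}
Let $1\le h\le\min\{m,k+1\}$. Put $\theta_h=\max\{1/S,\,N(M_h)/n^h\}$ if $h\le k$, and $\theta_h=1/S$ if $h=k+1$. Then
$$r_1\cdots r_h\le(6h)^h\,\theta_h\,T_1\cdots T_h.$$
\end{claim}

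\begin{proofof}{Claim \ref{det}}
Write $N=N(M_h)$ and fix a basis $y_1,\dots,y_h$ of $M_h$. For $a\in B'$ let $\bar a=(\tilde a(y_1),\dots,\tilde a(y_h))$. These vectors together with $\Z^h$ generate a lattice $\Gamma$ with $[\Gamma:\Z^h]=N$. So if $\bar b_1,\dots,\bar b_h$ are linearly independent, then $\Delta=|\det(\bar b_1,\dots,\bar b_h)|$ is at least $1/N$. By Lemma \ref{flag}(iii), it suffices to find such elements with
\begin{equation}\label{need}
\Delta^{-1}\|\tilde b_1\|\cdots\|\tilde b_h\|\le6^h\theta_hT_1\cdots T_h.
\end{equation}
Put $N_i=N/n^{h-i}$. By \eqref{index}, every primitive $M'\subset M_h$ of rank $i$ has $N(M')\ge N_i$. We consider three cases, and in each we apply Claim \ref{greedy} together with \eqref{support} and \eqref{budget}.

\emph{Case 1: $N_1<V$.} Let $s\le h$ be the largest index with $N_s<V$. For $1\le j\le h-s$ we have $j\le k$ and $N_{s+j}\ge Vn^{j-1}$, so we can take $\|\tilde b_{s+j}\|\le2T_j/n$. For $i<s$ we take $\|\tilde b_i\|\le\alpha(S)\le T_h$. We take $\|\tilde b_s\|\le\alpha(S)$ if $N_s\le1$, and $\|\tilde b_s\|\le\alpha(SV)$ if $N_s>1$. Either way, $N_s\|\tilde b_s\|\le T_h/S$. Since $\Delta^{-1}\le N=N_sn^{h-s}$, the left hand side of \eqref{need} is at most
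$$2^{h-s}\,T_1\cdots T_{h-s}\,T_h^s/S\le2^hT_1\cdots T_h/S.$$

\emph{Case 2: $N_1\ge V$ and $h\le k$.} Now $N_i\ge Vn^{i-1}$ for all $i$, so we can take $\|\tilde b_i\|\le2T_i/n$. The left hand side of \eqref{need} is at most $2^h(N/n^h)T_1\cdots T_h$.

\emph{Case 3: $N_1\ge V$ and $h=k+1$.} Put $\rho_i=\alpha((i-\frac12)n+SV)$ for $i\le k$, and $\rho_{k+1}=\rho_k$. Then $\rho_i\le2T_i/n$ for $i\le k$, and $\rho_{k+1}\le\alpha(SV)\le T_{k+1}/(SV)$. Among all tuples in $B'$ with $\|\tilde b_i\|\le\rho_i$ for every $i$, choose one which maximizes $\Delta$. By Claim \ref{greedy}, $\Delta>0$.

The set $X=\{a\in B':\|\tilde a\|\le\rho_k\}$ has weight at least $W-(k-\frac12)n-SV\ge n/2$, so $|X|\ge n/2$. An element $a\in X$ may replace any $b_i$. By maximality and Cramer's rule, the coordinates of $\bar a$ in the basis $\bar b_1,\dots,\bar b_h$ therefore lie in $[-1,1]$. This basis generates a sublattice of index $\Delta N$ in $\Gamma$, so there are at most $3^h\Delta N$ possible vectors $\bar a$. Elements with the same $\bar a$ lie in one coset of a subgroup of index $N$ in $G$. Since the elements of $X$ are distinct, we get
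$$n/2\le3^h\Delta N\cdot|G|/N\le3^h\Delta Vn^{k+1}.$$
So $\Delta^{-1}\le2\cdot3^hVn^k$, and the left hand side of \eqref{need} is at most $6^hT_1\cdots T_h/S$.
\end{proofof}

We return to the proof of Proposition \ref{thick} and suppose that \eqref{goal} fails. Let $h$ be the least index with $1\le h\le\min\{k,m\}$ and $N(M_h)<n^h/Q$. If there is no such index, put $h=\min\{k,m\}+1$.

Let $1\le i\le h$, so that $N(M_{i-1})\ge n^{i-1}/Q$. By \eqref{index}, the last line of \eqref{support} applies to every nonzero primitive sublattice of $M_{i-1}$. Claim \ref{greedy} then gives vectors $n\tilde b_1,\dots,n\tilde b_{i-1}\in K$ which are independent on $M_{i-1}$ and satisfy $\|\tilde b_j\|\le\alpha(jn+SV)$. Completing them by an optimal system in $K_i$, we get $\mu(K)\le n\sum_{j<i}\alpha(jn+SV)+\mu(K_i)$. As \eqref{goal} fails, this means that
\begin{equation}\label{large}
\mu(K_i)>T_i\qquad\text{for }1\le i\le h.
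\end{equation}
In particular $K_h\ne0$, so $h\le m$.

Next we find an index $i_1$ with
\begin{equation}\label{tail}
h<i_1\le k+1\qquad\text{and}\qquad\mu(K_{i_1})\le\frac{T_h}{2(k+1)}.
\end{equation}
If $m\le k$, take $i_1=m+1$. Otherwise, since $S\ge\lambda^{6(k+1)}$, Claim \ref{det} for the index $k+1$ gives some $i_1\le k+1$ with $r_{i_1}\le6(k+1)\lambda^{-6}T_{i_1}$. By Lemma \ref{flag}(i),
$$\mu(K_{i_1})\le6(k+1)\lambda^{-3}T_{i_1}\le\frac{T_{i_1}}{2(k+1)}.$$
Now \eqref{large} forces $i_1>h$, and \eqref{tail} follows.

Thus $h\le\min\{k,m\}$, and so $N(M_h)<n^h/Q$. Since $S>Q$, we have $\theta_h<1/Q$. For $i\le h$, Lemma \ref{flag}(ii) together with \eqref{large} and \eqref{tail} gives $T_i\le k2^kr_i+T_i/2$, while Lemma \ref{flag}(i) gives $T_i\le\lambda^3r_i$. Hence $T_i\le\kappa r_i$, where $\kappa=\min\{k2^{k+1},\lambda^3\}$. Note that $6k\kappa\le\min\{32^k,\lambda^5\}$. Claim \ref{det} now yields
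$$1\le(6h\kappa)^h\theta_h\le Q\theta_h<1.$$
This contradiction proves \eqref{goal}, and with it the proposition.
\end{proofof}

\section{Proofs of Theorems \ref{main}, \ref{prime} and \ref{general}}

Fix $n\ge2$, $k\ge1$ and a finite abelian group $G_0$ with $nG_0=0$. Put
$$\lambda=\max\{100,k+1,\lceil\log_2|G_0|\rceil\},\qquad Q=\min\{32^k,\lambda^5\}^k.$$
For $0\le l\le k$ let $R_l=3Q^{l/2}$ and $E_l=\lambda^{22kl+1}$, so that $E_l\ge4R_l^2$. We will apply Proposition \ref{thick} to subgroups of $G_0$, with these values of $\lambda$ and $Q$ and with $l$ in place of $k$.

\begin{proofof}{Theorem \ref{general}}
We show that for $0\le l\le k$, every zero-sum free subset $A$ of a subgroup $G\subset G_0$ satisfies
\begin{equation}\label{induct}
|A|\le ln+R_l\sqrt{|G|/n^l}+E_l\big(\log_2|G|+|G|/n^{l+1}\big).
\end{equation}
The case $l=k$, $G=G_0$ gives the theorem for $G_0$, because $R_k\le2^{5k^3}$ and $1+\lambda E_k\le\lambda^{25k^2}$.

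We use induction on $l$, and for fixed $l$ on $|G|$. The case $l=0$ is Olson's bound $|A|\le3\sqrt{|G|}$ from \cite{Ols75}, and the case $G=0$ is trivial. Suppose that $l\ge1$, $G\ne0$ and \eqref{induct} fails. Put
\begin{equation}\label{params}
u=|G|/n^{l+1},\qquad V=4E_{l-1}(1+u),\qquad F=\lambda^{20k}V\le E_l(1+u)/4.
\end{equation}
We check the hypotheses of Proposition \ref{thick} for $A$. Since $|A|>ln+E_l(1+u)$, condition (a) holds. If $H\ne G$, then $|H|\le|G|/2$, and \eqref{induct} for $A\cap H$ gives $|A\setminus H|\ge E_l(1+u/2)\ge F$. This is (b).

Let $1\le j\le l$ and $[G:H]\ge Vn^{j-1}$. Then $|H|/n^{l-j+1}\le un/V\le n/(4E_{l-1})$. By \eqref{induct} with $l-j$ in place of $l$,
$$|A\cap H|\le(l-j)n+\frac{R_{l-1}n}{2\sqrt{E_{l-1}}}+\lambda E_{l-1}+\frac n4\le\left(l-j+\tfrac12\right)n+\lambda E_{l-1}.$$
Together with $|A|>ln+E_l(1+u)$, this gives (c).

Finally, let $1\le j\le l$ and $[G:H]\ge n^j/Q$. Then $|H|/n^{l-j}\le Q|G|/n^l$, and in the same way
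$$|A\cap H|\le(l-j)n+R_l\sqrt{|G|/n^l}+E_{l-1}(\lambda+Qu).$$
The last term is at most $E_l(1+u)/2$. Since \eqref{induct} fails for $A$, we get $|A\setminus H|\ge jn+F$, which is (d). By Proposition \ref{thick}, $A$ is not zero-sum free, a contradiction.
\end{proofof}

From now on let $G_0=\Z_n^d$ and $k=d-1$, so that $\lambda\le100d\log n$.

\begin{proposition}\label{structure}
Suppose that every prime factor of $n$ exceeds $Q$. Put $E=2\lambda^{20k}$ if $n$ is prime, and $E=2E_k$ otherwise. Let $0\le l\le k$, let $G\subset G_0$ be a subgroup whose order divides $n^{l+1}$, and let $A\subset G$ be zero-sum free. Then there is a subgroup $H_0$ whose order divides $n$ such that
$$|A\setminus H_0|\le ln+E\log_2|G|.$$
\end{proposition}

\begin{proofof}{Proposition \ref{structure}}
We use induction on $|G|$. If $l=0$ or $G=0$, take $H_0=G$. Otherwise, if $|A|\le ln+E$, take $H_0=0$. So assume that $l\ge1$ and $|A|>ln+E$. We first show that condition (b) or (d) of Proposition \ref{thick} fails for some $F\le E$.

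If $n$ is composite, choose $V$ and $F$ as in \eqref{params}. As $u\le1$, we have $F\le E$ and $|A|>ln+E_l(1+u)$. The verification of (a) and (c) above used only this inequality and \eqref{induct}. So these two conditions hold, and (b) or (d) must fail. If $n$ is prime, take $V=2$ and $F=E$, so that (a) holds. A subgroup of index at least $2n^{j-1}$ is contained in one of index $n^j$, so (d) implies (c). Again (b) or (d) must fail.

If $[G:H]$ divides $n^j$ and is at least $n^j/Q$, then $n^j/[G:H]$ is a divisor of $n^j$ not exceeding $Q$. By the assumption on $n$, it equals $1$. We have therefore found a proper subgroup $H$ and an integer $0\le j\le l$ such that $|H|$ divides $n^{l-j+1}$ and $|A\setminus H|\le jn+E$. Apply the induction hypothesis to $A\cap H$ with $l-j$ in place of $l$, and use $\log_2|H|\le\log_2|G|-1$.
\end{proofof}

\begin{proofof}{Theorem \ref{main}}
Theorem \ref{general} gives
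$$\OL(\Z_n^d)\le(d-1)n+2^{5d^3}\sqrt n+2(100d\log n)^{25d^2},$$
which proves the first assertion. Suppose that $n$ has no prime factor smaller than $2^{5d^2}$. Since $Q\le2^{5k^2}$, Proposition \ref{structure} applies with $l=k$ and $G=G_0$. So a zero-sum free set has at most $(d-1)n+\lambda^{25k^2}$ elements outside some subgroup $H_0$ of order at most $n$. By \eqref{liu}, it has at most $\sqrt{2n}+O(\log n)$ elements in $H_0$. Together with \eqref{lower}, this proves the second assertion.
\end{proofof}

\begin{proofof}{Theorem \ref{prime}}
Let $n=p$. If $p>Q$, then by Proposition \ref{structure} some line through the origin misses at most $kp+2\lambda^{20k+1}\le kp+\lambda^{22k}$ elements of $A$. If $p\le Q$, we use Olson's theorem \cite{Ols69} that any $d(p-1)+1$ elements of $\F_p^d$ have a nonempty zero subsum. It gives $|A|\le dQ\le\lambda^{22k}$, so any line will do. This proves the first assertion. The line contains fewer than $\sqrt{2p}$ elements of $A$ by \cite{Bal12}, and the second assertion follows from this and \eqref{lower}.
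\end{proofof}

\end{document}
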